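\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title[The spectral gap of the zigzag process]
{Spectral theory of the zigzag process: a characterization of the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the zigzag process on $\R^d$ has a spectral gap, with or without refreshment, for targets $e^{-U}$ such that $|\nabla^2U|\le C(1+|\nabla U|)$. Exponential convergence in $L^2$, the spectral gap in weighted $L^1$ spaces and $e^{\alpha U}$-uniform ergodicity are shown to be equivalent. They hold if and only if the target satisfies a Poincar\'e inequality and a geometric condition along diagonal affine subspaces. In particular, no refreshment is needed for the log-concave targets of this class, including those with exponential tails. On the other hand, the Poincar\'e inequality alone is not sufficient when $d\ge2$. The proof combines irreducibility, a weak compactness argument in $L^1$ and an estimate of the spectral bound of an absorbed semigroup.
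\end{abstract}

\maketitle

\section{Introduction}

The zigzag process is a piecewise deterministic Markov process, proposed by Bierkens, Fearnhead and Roberts \cite{BFR} to sample a density $e^{-U}$ on $\R^d$ (see \cite{Bierkens26} for a recent survey). It is usually run with minimal switching rates, that is, without refreshment of the velocity. In dimension one, exponential convergence to equilibrium was proved by Fontbona, Gu\'erin and Malrieu \cite{FGM} and by Bierkens and Roberts \cite{BR}, and the $L^2$ spectrum was described by Bierkens and Verduyn Lunel \cite{BVL}. In higher dimension, Bierkens, Roberts and Zitt \cite{BRZ} obtained exponential ergodicity when $U\in C^3$ has a nondegenerate local minimum and
\begin{equation}\label{Eq:BRZ}
\max(1,|\nabla^2U|)=o(|\nabla U|),\qquad |\nabla U|=o(U)\qquad\text{at infinity}.
\end{equation}
They noted that the one-dimensional Lyapunov function does not extend to $d\geq 2$, and left heavier tails open \cite[Remark 2]{BRZ}. Vasdekis and Roberts \cite{VR} relaxed \eqref{Eq:BRZ}, but for a bounded gradient their hypotheses still force the Hessian to vanish at infinity. This excludes, for instance, logistic regression with a flat prior. The $L^2$ estimates of Andrieu, Durmus, N\"usken and Roussel \cite{ADNR}, of Lu and Wang \cite{LW} and of Eberle, Guillin, Hahn, L\"orler and Michel \cite{EGHLM} all use refreshment (in \cite[Section 5.2]{ADNR} it may vanish on part of the space). To our knowledge, it has remained open which targets give a spectral gap without refreshment when $d\ge2$.

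This paper answers that question under the regularity condition
\[
|\nabla^2U|\le C(1+|\nabla U|),
\]
which is customary in hypocoercivity \cite{Villani}. Let $\Theta=\{-1,1\}^d$ and $E=\R^d\times\Theta$, and let $F_i\theta$ be the vector $\theta$ with its $i$th component reversed. The density of particles with position $x$ and velocity $\theta$ solves
\begin{equation}\label{Eq:Model}
\partial_tu(t,x,\theta)+\theta\cdot\nabla u(t,x,\theta)
=\sum_{i=1}^d\big[\lambda_i(x,F_i\theta)u(t,x,F_i\theta)-\lambda_i(x,\theta)u(t,x,\theta)\big],
\end{equation}
where
\[
\lambda_i(x,\theta)=(\theta_i\partial_iU(x))^++\gamma_i(x).
\]
The functions $\gamma_i\ge0$ are the refreshment rates, and the process is called \emph{canonical} if they all vanish. The equilibrium is $\pi(dz)=e^{-U(x)}dz$, where $z=(x,\theta)$. We work in the spaces
\[
\X_\alpha:=L^1(E,V\,dz),\qquad V:=e^{\alpha U},\qquad 0<\alpha<1.
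\]

Equation \eqref{Eq:Model} is a transport system with $2^d$ phases and degenerate transition rates. We follow the scheme used by Mokhtar-Kharroubi and Richard \cite{MKR} for two-phase population models. If $\A$ denotes the generator of \eqref{Eq:Model}, there are two tasks:

(i) Prove that the semigroup $\{T_\A(t)\}_{t\ge0}$ is \emph{irreducible}.

(ii) Remove from $\A$ a part whose contribution is \emph{weakly compact}, so that the essential type of $\{T_\A(t)\}_{t\ge0}$ is at most the spectral bound $s(\B)$ of the remaining operator $\B$. Then decide whether $s(\B)<s(\A)$.

In \cite{MKR} the removed part is an integral recruitment operator. There is no such term in \eqref{Eq:Model}. We take instead
\[
\B=\A-\chi,
\]
where $\chi\ge0$ is a compactly supported function of $x$, as in the splittings of \cite{GMM}. Most of the work lies in the study of $s(\B)$. The results are the following.

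1. The semigroup $\{T_\A(t)\}_{t\ge0}$ is always irreducible (Theorem \ref{Thm:Irr}), and its essential type is at most $s(\B)$ (Theorem \ref{Thm:Ess}).

2. The criterion involves the affine subspaces
\[
\Sigma(x,\theta,J):=x+\operatorname{span}\big(\{\theta\}\cup\{e_i:i\notin J\}\big),\qquad J\subset\{1,\dots,d\},
\]
which we call \emph{sheets}. A particle issued from $(x,\theta)$ stays in $\Sigma(x,\theta,J)$ until one of the components $\theta_j$, $j\in J$, is reversed. Set $a_j:=|\partial_jU|+2\gamma_j$ and consider the condition
\begin{quote}
$(G_J)$\quad There is $R\ge1$ such that, for every $|x|\ge R$ and every $\theta\in\Theta$, some point $y\in\Sigma(x,\theta,J)$ with $|y-x|\le R$ satisfies
\[
U(y)\le U(x)-1\qquad\text{or}\qquad a_j(y)\ge1/R\ \text{ for some }j\in J.
\]
\end{quote}
We write $(G)$ when $(G_J)$ holds for every $J$. The main result (Theorem \ref{Thm:Main}) states that $(G)$ is \emph{necessary and sufficient} for each of the following properties: the spectral gap in $\X_\alpha$, $V$-uniform exponential ergodicity, and exponential convergence in $L^2(\pi)$.

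3. Condition $(G_\emptyset)$ is equivalent to the Poincar\'e inequality. Hence, if $d=1$, or if at least $d-1$ of the rates $\gamma_i$ are bounded away from zero, the spectral gap is equivalent to the Poincar\'e inequality (Theorem \ref{Thm:Poincare}).

4. Condition $(G)$ holds whenever $\liminf_{|x|\to\infty}|\nabla U(x)|>0$, and in particular for every convex potential of our class (Theorem \ref{Thm:Convex}). No refreshment and no decay of the Hessian are needed.

5. For $d\ge2$, the Poincar\'e inequality does \emph{not} imply a spectral gap for the canonical process. With $\langle x\rangle=(1+\sum_i x_i^2)^{1/2}$, the target associated with
\[
U(x)=\langle x\rangle+b\sin\langle x\rangle
\]
satisfies a Poincar\'e inequality for every $b\in\R$, while the canonical process has a spectral gap if and only if $|b|<1$ (Theorem \ref{Thm:Radial} and Remark \ref{Rem:Example}).

Condition $(G)$ is akin to the geometric control conditions of Bernard and Salvarani \cite{BS} and of Han-Kwan and L\'eautaud \cite{HKL} for degenerate linear Boltzmann equations. There the obstructions are single free trajectories. Here a jump changes only one component of the velocity, so sheets of all dimensions appear. The limits of the result are discussed in Remark \ref{Rem:Scope}.

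\section{The zigzag semigroup}

\subsection{Framework and hypotheses}

We write $|x|=\max_i|x_i|$, and $B(x,r)$ is the corresponding closed ball, which is a cube. The Euclidean norm is $\|x\|$. The measure $dz$ on $E$ is the product of Lebesgue measure and counting measure. Functions of $x$ are also regarded as functions on $E$, and $F_if(x,\theta):=f(x,F_i\theta)$. The following hypotheses are in force throughout the paper:
\begin{enumerate}
\item $U\in C^2(\R^d)$, $\int_Ee^{-U}dz=1$, and $|\nabla^2U|/(1+|\nabla U|)$ is bounded;
\item each $\gamma_i:\R^d\to[0,\infty)$ is bounded and uniformly continuous.
\end{enumerate}
We set
\[
w:=1+\sum_i|\partial_iU|,\qquad \lambda_i^*:=F_i\lambda_i,
\]
so that
\begin{equation}\label{Eq:Rates}
\lambda_i-\lambda_i^*=\theta_i\partial_iU,\qquad\lambda_i+\lambda_i^*=a_i.
\end{equation}
The function $\log w$ is Lipschitz. Hence there is $L\ge1$ such that
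\begin{equation}\label{Eq:w}
\sum_{i,j}|\partial_i\partial_jU|\le Lw,\qquad\sum_ia_i\le Lw,\qquad w(y)\le e^{L|y-x|}w(x),
\end{equation}
and such that, for $|y-x|\le1$,
\begin{equation}\label{Eq:Taylor}
\begin{aligned}
\sum_i|\partial_iU(y)-\partial_iU(x)|&\le Lw(x)|y-x|,\\
|U(y)-U(x)-\nabla U(x)\cdot(y-x)|&\le Lw(x)|y-x|^2.
\end{aligned}
\end{equation}
The letters $C$ and $c$ denote positive constants which may change from line to line. If $(G_J)$ holds with some $R$, it holds with every larger one, so under $(G)$ we use the same $R$ for all $J$.

\begin{lemma}\label{Lemma:Cubes}
Let $0<h\le1/(4L)$ and $x\in\R^d$. Then $B(x,3h/4)$ contains a cube of radius $h/4$ on which $U\ge U(x)-1$, and another one on which $U\le U(x)+1$. Moreover $U(x)\to\infty$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Choose $\sigma\in\Theta$ with $\sigma_i\partial_iU(x)\ge0$ for all $i$. For $y\in B(x+h\sigma/2,h/4)$, \eqref{Eq:Taylor} gives
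\[
U(y)-U(x)\ge\frac h4(w(x)-1)-Lw(x)h^2\ge-1.
\]
The cube $B(x-h\sigma/2,h/4)$ gives the upper bound in the same way. Therefore $e^{-U(x)}\le C\int_{B(x,1)}e^{-U}dy$, and the integral tends to $0$ as $|x|\to\infty$.
\end{proof}

In particular $\inf V>0$, and $\X_\alpha$ is continuously and densely embedded in $L^1(E)$.

\subsection{Semigroup generation}

We recall the construction of the process (see \cite{BFR,BRZ,Davis}). Given $z=(x,\theta)$, times $0<t_1<\dots<t_n<t$ and labels $i_1,\dots,i_n$, let $s\mapsto z_s$ be the path which starts from $z$, moves with its current velocity, and undergoes the flip $F_{i_k}$ at time $t_k$. Its position is denoted by $x_s$. The transition kernel is
\begin{equation}\label{Eq:Kernel}
P_t\varphi(z)=\sum_{n\ge0}\ \sum_{i_1,\dots,i_n}\ \int_{0<t_1<\dots<t_n<t}\varphi(z_t)\prod_{k=1}^n\lambda_{i_k}(z_{t_k-})\,e^{-\int_0^t\sum_i\lambda_i(z_s)ds}\,dt_1\cdots dt_n.
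\end{equation}
For $\chi\in C(\R^d)$, let $P_t^\chi$ be the kernel obtained by inserting the factor $\exp(-\int_0^t\chi(x_s)ds)$. Since $|x_s-x|\le s$, the series converge locally uniformly and both kernels map $C(E)$ into itself. For the same reason Dynkin's formula
\begin{equation}\label{Eq:Dynkin}
P_t^\chi\varphi=\varphi+\int_0^tP_s^\chi(\Lg\varphi-\chi\varphi)\,ds,\qquad
\Lg\varphi:=\theta\cdot\nabla\varphi+\sum_i\lambda_i(F_i\varphi-\varphi),
\end{equation}
holds for every $\varphi\in C^1(E)$.

Let $\bar z:=(x,-\theta)$. Replacing a path by $s\mapsto\overline{z_{t-s}}$ preserves the product of rates in \eqref{Eq:Kernel}. By \eqref{Eq:Rates}, it multiplies the exponential by $e^{U(x_t)-U(x)}$. This gives the usual time reversal property:
\begin{equation}\label{Eq:Reversal}
\pi(dz)P_t(z,dz')\quad\text{is invariant under}\quad(z,z')\mapsto(\bar z',\bar z).
\end{equation}
In particular $\pi$ is invariant.

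The next estimate uses a variant of the Lyapunov function of \cite{BRZ}. It yields decay only where the gradient is large.

\begin{lemma}\label{Lemma:Lyap}
There are $C,C_1,c_2>0$ such that
\[
P_tV\le Ce^{C_1t}V\quad(t\ge0),\qquad P_tV\le Ce^{C_1t-c_2w}V\quad(t\ge1).
\]
\end{lemma}

\begin{proof}
Let $\psi\in C^1(\R)$ be nondecreasing, equal to $0$ on $(-\infty,0]$ and to $\log\frac2{1-\alpha}$ on $[1,\infty)$. Set $s_i:=\theta_i\partial_iU$ and
\[
W:=V\exp\Big(\sum_i\psi(\varepsilon s_i)\Big),
\]
so that $V\le W\le CV$. By \eqref{Eq:w} and the boundedness of the $\gamma_i$,
\[
\frac{\Lg W}W\le\sum_i\Big[\alpha s_i+s_i^+\big(e^{-\psi(\varepsilon s_i)}-1\big)\Big]+\varepsilon L\|\psi'\|_\infty w+C.
\]
The bracket equals $-\alpha|s_i|$ if $s_i\le0$, equals $-\frac{1-\alpha}2s_i$ if $s_i\ge1/\varepsilon$, and is at most $1/\varepsilon$ in between. Fixing $\varepsilon$ small, we get $\Lg W\le(C_1-c_1w)W$ with $C_1,c_1>0$. Formula \eqref{Eq:Dynkin} with $\chi=C_1-c_1w$ gives $P_t^\chi W\le W$. Since $w(x_s)\ge e^{-Ls}w(x)$, it follows that
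\[
P_tW\le\exp\Big(C_1t-c_1w\int_0^te^{-Ls}ds\Big)W,
\]
which proves both bounds.
\end{proof}

Define $T_\A(t)$ on $L^1(E)$ by
\[
\int_E\varphi\,T_\A(t)u\,dz=\int_Eu\,P_t\varphi\,dz.
\]
This does define a function $T_\A(t)u$, because in each term of \eqref{Eq:Kernel} the map $x\mapsto x_t$ is a translation. The operators $T_\A(t)$ are positive, preserve the integral and fix $e^{-U}$.

\begin{theorem}\label{Thm:Generation}
$\{T_\A(t)\}_{t\ge0}$ is a positive $C_0$-semigroup on $\X_\alpha$. Let $\A$ be its generator and let $0\le\chi\in C_c(\R^d)$. Then $\B=\A-\chi$ generates a $C_0$-semigroup such that
\[
0\le T_\B(t)\le T_\A(t),\qquad\|T_\B(t)\|=\sup_E\,P_t^\chi V/V.
\]
\end{theorem}

\begin{proof}
Lemma \ref{Lemma:Lyap} gives $\|T_\A(t)\|\le Ce^{C_1t}$. If $u\in C_c(E)$, then \eqref{Eq:Kernel} shows that $T_\A(t)u\to u$ uniformly as $t\to0$, with supports in a fixed compact set. Strong continuity follows by density. The operator $\B$ is a bounded perturbation of $\A$. By the Feynman--Kac formula, $T_\B(t)$ is related to $P_t^\chi$ as $T_\A(t)$ is to $P_t$, whence the last assertions.
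\end{proof}

\subsection{On irreducibility}

\begin{definition}
A positive semigroup on $\X_\alpha$ is \emph{irreducible} if its only invariant closed ideals are $\{0\}$ and $\X_\alpha$. The closed ideals are the spaces of functions vanishing a.e.\ outside a given measurable subset of $E$.
\end{definition}

The following lemma explains why sheets appear. It will be used here and again in Lemma \ref{Lemma:Descent}.

\begin{lemma}\label{Lemma:Sheet}
Let $\theta\in\Theta$ and let $g:\R^d\to\R$ be invariant under the translations by $\R\theta$. Let $I(y)$ be the set of indices $i$ such that $g$ does not depend on the $i$th coordinate in some open cube centred at $y$. Let $Z$ be either $\R^d$ or the closure of $\{g\ne0\}$, and suppose that $Z\neq\emptyset$. Then $Z$ contains a sheet $\Sigma(x,\theta,J)$ at every point of which $I(y)=\{1,\dots,d\}\setminus J$.
\end{lemma}

\begin{proof}
Both $I(y)$ and the property $y\in Z$ depend only on the germ of $g(y+\cdot)$ at $0$. Moreover $I(y')\supset I(y)$ for $y'$ close to $y$. Choose $x\in Z$ such that $I:=I(x)$ has minimal cardinality, and let
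\[
Z_I:=\{y\in Z:I(y)=I\}.
\]
A limit point $y$ of $Z_I$ belongs to $Z$ and satisfies $I(y)\subset I$. By minimality, $Z_I$ is closed. It is also invariant under $\R\theta$.

Let $y\in Z_I$ and $i\in I$. For small $s$, the functions $g(y+se_i+\cdot)$ and $g(y+\cdot)$ have the same germ at $0$, so $y+se_i\in Z_I$. Thus $\{s:y+se_i\in Z_I\}$ is open, closed and nonempty, and $Z_I$ is invariant under $\R e_i$. It suffices to take for $J$ the complement of $I$.
\end{proof}

\begin{theorem}\label{Thm:Irr}
The semigroup $\{T_\A(t)\}_{t\ge0}$ is irreducible.
\end{theorem}

\begin{proof}
Suppose that the ideal associated with $A\subset E$ is invariant, and let $f:=\one_A$. By density, $L^1(A)$ is invariant too. So $T_\A(t)(fe^{-U})$ vanishes outside $A$, is at most $e^{-U}$, and has the same integral as $fe^{-U}$. It is therefore equal to $fe^{-U}$. By \eqref{Eq:Dynkin}, $\int f\Lg\varphi\,d\pi=0$ for all $\varphi\in C_c^1(E)$. In view of \eqref{Eq:Rates}, this means that
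\[
\theta\cdot\nabla f=\sum_i\lambda_i^*(F_if-f)
\]
in the sense of distributions. Hence $f(\cdot,\theta)$ has an absolutely continuous version on almost every line parallel to $\theta$. Since it takes only the values $0$ and $1$, both sides vanish. At each point the terms of the sum have the same sign, so $\lambda_i^*(F_if-f)=0$ for every $i$. Applying $F_i$ and using \eqref{Eq:Rates}, we obtain
\begin{equation}\label{Eq:Invariant}
\theta\cdot\nabla f=0,\qquad a_i(F_if-f)=0\quad\text{a.e.}
\end{equation}

Fix $\theta$ and let $g(y)$ be the upper limit, as $r\to0$, of the mean of $f(\cdot,\theta)$ over $B(y,r)$. Then $g=f(\cdot,\theta)$ a.e., and $g$ is invariant under $\R\theta$. On an open cube where $a_i>0$, \eqref{Eq:Invariant} shows that $f(\cdot,\theta)$ is annihilated by $\theta\cdot\nabla$ and by $F_i\theta\cdot\nabla$, hence by $\partial_i$. Thus $a_i(y)>0$ implies $i\in I(y)$.

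We apply Lemma \ref{Lemma:Sheet} with $Z=\R^d$. On the resulting sheet, $\partial_jU=0$ for all $j\in J$. If $J\neq\emptyset$, then $U$ is constant on the line $x+\R\sum_{j\in J}\theta_je_j$, which lies in the sheet. This contradicts Lemma \ref{Lemma:Cubes}. So $J=\emptyset$, the sheet is $\R^d$, and $g$ is constant. Finally, no $a_i$ vanishes identically, so by \eqref{Eq:Invariant} the constant does not depend on $\theta$. Hence $A$ or its complement is negligible.
\end{proof}

In \cite{BRZ}, a stronger pointwise reachability property is proved for potentials with a nondegenerate local minimum. The almost everywhere statement above is all we need, and it requires no such minimum.

\subsection{On the essential type}

\begin{definition}
For a bounded operator $S$ on $\X_\alpha$, let $\|S\|_\ess$ be its distance to the compact operators. The \emph{type} and the \emph{essential type} of $\{T_\A(t)\}_{t\ge0}$ are
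\[
\omega_0(\A)=\lim_{t\to\infty}\frac{\log\|T_\A(t)\|}t,\qquad
\omega_\ess(\A)=\lim_{t\to\infty}\frac{\log\|T_\A(t)\|_\ess}t.
\]
The semigroup has a \emph{spectral gap} if $\omega_\ess(\A)<\omega_0(\A)$.
\end{definition}

For a positive semigroup on an $L^1$ space, the type equals the spectral bound of the generator \cite[Theorem VI.1.15]{EN}. Thus $s(\B)=\omega_0(\B)$. Since $T_\A(t)$ preserves the integral and $\inf V>0$, we also have $s(\A)=\omega_0(\A)\ge0$.

Multiplication by $\chi$ is not weakly compact. However, a particle which returns to a bounded set after a long time has flipped every component of its velocity, and such paths produce a density. This smoothing mechanism comes from \cite{BRZ}.

\begin{lemma}\label{Lemma:Smoothing}
Let $0\le\chi\in C_c(\R^d)$ and let $D$ be the diameter of $\supp\chi$ for $|\cdot|$. For every $t>D$ there is $C_t$ such that
\[
\chi T_\A(s)(\chi u)\le C_t\,\chi\int_Eu\,dz,\qquad D<s\le t,\quad 0\le u\in L^1(E).
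\]
\end{lemma}

\begin{proof}
By duality it suffices to show that $P_s(\chi\varphi)(z)\le C_t\int_E\chi\varphi\,dz'$ for $\varphi\ge0$ and $x\in\supp\chi$. A path which never flips some component satisfies $|x_s-x|=s>D$, so it does not contribute to \eqref{Eq:Kernel}.

Consider a sequence of $n$ labels containing every index, and choose $k_1,\dots,k_d$ with $i_{k_j}=j$. The endpoint $x_s$ is an affine function of the jump times, and $\partial x_s/\partial t_k=\pm2e_{i_k}$. When the other $n-d$ times are fixed, the map $(t_{k_1},\dots,t_{k_d})\mapsto x_s$ thus has Jacobian $2^d$. If $\Lambda$ bounds the rates within distance $t$ of $\supp\chi$, we get
\[
P_s(\chi\varphi)(z)\le\sum_{n\ge d}(d\Lambda)^n\frac{t^{n-d}}{(n-d)!}\int_E\chi\varphi\,dz'.\qedhere
\]
\end{proof}

\begin{theorem}\label{Thm:Ess}
For every $0\le\chi\in C_c(\R^d)$, we have $\omega_\ess(\A)\le s(\B)$.
\end{theorem}

\begin{proof}
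Applying Duhamel's formula once on each side gives
\begin{multline*}
T_\A(t)=T_\B(t)+\int_0^tT_\B(r)\chi T_\B(t-r)\,dr\\
+\iint_{r,s\ge0,\ r+s\le t}T_\B(r)\chi T_\A(s)\chi T_\B(t-r-s)\,dr\,ds.
\end{multline*}
Let $K(t)$ be the part of the double integral where $s>D$, and let $H(t):=T_\A(t)-K(t)$. For every $\omega>s(\B)$,
\[
\|H(t)\|\le C_\omega(1+t)e^{\omega t}.
\]

Since $\chi\le Ce^{-U}$, we have $T_\B(r)\chi\le Ce^{-U}$. For $r\le t$, these functions are supported in a fixed compact set. By Lemma \ref{Lemma:Smoothing}, $K(t)$ maps the unit ball of $\X_\alpha$ into an order interval, so $K(t)$ is weakly compact.

On an $L^1$ space, the product of two weakly compact operators is compact (Dunford--Pettis). In the expansion of $(H(t)+K(t))^n$, all the terms containing $K(t)$ at least twice are therefore compact, and
\[
\|T_\A(nt)\|_\ess\le\|H(t)\|^n+n\|H(t)\|^{n-1}\|K(t)\|.
\]
Thus $\omega_\ess(\A)\le t^{-1}\log\|H(t)\|$. We let $t\to\infty$ and then $\omega\downarrow s(\B)$.
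\end{proof}

\section{Characterization of the spectral gap}

\subsection{A weighted inequality}

We first turn $(G)$ into a functional inequality by integrating along broken lines. Integration along trajectories is also the basis of \cite{DHHM}. Our broken lines may run backwards as well as forwards, and this is what allows them to go downhill.

\begin{definition}
A \emph{route} from $\theta$ is a finite sequence $(\xi^0,\theta^0)=(0,\theta),\dots,(\xi^n,\theta^n)$ in $E$ in which each step is either a \emph{slide}
\[
(\xi^{k+1},\theta^{k+1})=(\xi^k+s\theta^k,\theta^k),\qquad s\in\R,
\]
or a \emph{flip} of some component $i$ at $\xi^k$, that is, $(\xi^{k+1},\theta^{k+1})=(\xi^k,F_i\theta^k)$.
\end{definition}

\begin{lemma}\label{Lemma:Descent}
Suppose that $(G)$ holds and let $M,\Delta>0$. There is an integer $N\geq 1$ with the following property. If $|x|\ge N$, $w(x)\le M$ and $\theta\in\Theta$, then there is a route from $\theta$, with $n\le N$ and all $|\xi^k|\le N$, such that for every $y\in B(x,1/N)$:
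\begin{enumerate}
\item $a_i(y+\xi^k)\ge1/N$ whenever the route flips the component $i$ at $\xi^k$;
\item $U(y+\xi^n)\le U(y)-\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that, for every $N$, the property fails at some point $x_N$ and some velocity. We pass to a subsequence along which this velocity is a fixed $\theta$. By \eqref{Eq:w} and Ascoli's theorem, we may also assume that
\[
U(x_N+\cdot)-U(x_N)\to\tilde U,\qquad a_i(x_N+\cdot)\to\tilde a_i
\]
locally uniformly, with continuous limits. Call a route from $\theta$ \emph{admissible} if it flips each component $i$ only at points where $\tilde a_i>0$. Let $\Gamma$ be the set of $\xi$ such that some admissible route ends at $(\xi,\theta)$. It contains $0$. It suffices to prove that
\begin{equation}\label{Eq:Unbounded}
\inf_\Gamma\tilde U=-\infty.
\end{equation}
Indeed, an admissible route with $\tilde U(\xi^n)<-\Delta$ satisfies all the requirements at $x_N$ for large $N$, which is a contradiction.

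Step 1: the closure of $\Gamma$ contains a sheet. The function $g:=\one_\Gamma$ is invariant under $\R\theta$. Suppose that $\tilde a_i>0$ on $B(y,2\varepsilon)$, and let $\xi$ and $\xi+se_i$ belong to $B(y,\varepsilon)$, with $\xi\in\Gamma$. Put $t:=s\theta_i/2$. From $(\xi,\theta)$ we slide by $t\theta$, flip the component $i$, slide by $-tF_i\theta$ and flip the component $i$ again. Both flips take place in $B(y,2\varepsilon)$, and we arrive at $(\xi+se_i,\theta)$. So $\tilde a_i(y)>0$ implies $i\in I(y)$. By Lemma \ref{Lemma:Sheet}, $\overline\Gamma$ contains a sheet $\Sigma=\Sigma(x,\theta,J)$ on which $\tilde a_j=0$ for all $j\in J$.

Step 2: $\tilde U$ is not bounded below on $\Sigma$. Otherwise, choose $y_0\in\Sigma$ with $\tilde U(y_0)<\inf_\Sigma\tilde U+1$. We apply $(G_J)$ at the point $x_N+y_0$, whose sheet is $x_N+\Sigma$, and pass to the limit along a subsequence. This gives $y\in\Sigma\cap B(y_0,R)$ such that $\tilde U(y)\le\tilde U(y_0)-1$, or $\tilde a_j(y)\ge1/R$ for some $j\in J$. Both are impossible. Since $\Sigma\subset\overline\Gamma$, \eqref{Eq:Unbounded} follows.
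\end{proof}

\begin{theorem}\label{Thm:Hardy}
Suppose that $(G)$ holds. There exist $0\le\chi\in C_c(\R^d)$ and $C>0$ such that, for every nonnegative $g\in C_c^1(E)$,
\begin{equation}\label{Eq:Hardy}
\int_Ewg\,d\pi\le C\int_Eq\,d\pi,\qquad q:=|\theta\cdot\nabla g|+\sum_ia_i|F_ig-g|+\chi g.
\end{equation}
\end{theorem}

\begin{proof}
Set
\[
s_0:=\frac1{32dL},\qquad M:=\frac{4\log8}{s_0},\qquad\Delta:=\log(2Me^L).
\]
Let $N$ be given by Lemma \ref{Lemma:Descent}, and put $r:=\min(s_0,1/N)$ and $\ell:=N+1$. Choose $\chi$ equal to $1$ on $B(0,\ell)$. Define
\[
m:=we^{-U},\qquad\hat g(x,\theta):=\int_{B(x,r)}g(y,\theta)m(y)\,dy.
\]
We claim that for every $(x,\theta)\in E$ there is $(x',\theta')\in E$ with $|x'-x|\le\ell$ and
\begin{equation}\label{Eq:OneStep}
\hat g(x,\theta)\le\frac12\hat g(x',\theta')+C\int_{B(x,\ell)\times\Theta}q\,d\pi,
\end{equation}
where $C$ does not depend on $x$, $\theta$ or $g$. There are three cases.

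\begin{enumerate}
\item Suppose that $|x|<N$. Then $w\le C\chi$ on $B(x,r)$, and \eqref{Eq:OneStep} holds with $(x',\theta')=(x,\theta)$.

\item Suppose that $|x|\ge N$ and $w(x)\le M$. Take the route of Lemma \ref{Lemma:Descent} and set $(x',\theta'):=(x+\xi^n,\theta^n)$. For $y\in B(x,r)$,
\[
g(y,\theta)\le g(y+\xi^n,\theta')+\sum_{k<n}\big|g(y+\xi^{k+1},\theta^{k+1})-g(y+\xi^k,\theta^k)\big|.
\]
The term of a flip is at most $Nq(y+\xi^k,\theta^k)$. The term of a slide is at most the integral of $q$ along that slide, whose duration is at most $2N$. Next,
\[
m(y)\le Me^Le^{-U(y)}\le\tfrac12e^{-U(y+\xi^n)}\le\tfrac12m(y+\xi^n).
\]
By \eqref{Eq:w}, the oscillation of $U$ on $B(x,\ell)$ is bounded independently of $x$, so $m(y)\le Ce^{-U(y')}$ for all $y'\in B(x,\ell)$. Multiplying by $m(y)$ and integrating over $B(x,r)$ gives \eqref{Eq:OneStep}.

\item Suppose that $w_0:=w(x)>M$. Let $I:=\{i:|\partial_iU(x)|\ge w_0/(8d)\}$. Set $\theta'_i:=-\sign\partial_iU(x)$ for $i\in I$, $\theta_i':=\theta_i$ otherwise, and $x':=x+s_0\theta'$. Since $w_0\ge4$,
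\[
\theta'\cdot\nabla U(x)\le-(w_0-1)+\frac{w_0}4\le-\frac{w_0}2.
\]
By \eqref{Eq:Taylor}, on $B(x,2s_0)$ we have
\[
\frac{w_0}2\le w\le2w_0,\qquad\theta'\cdot\nabla U\le-\frac{w_0}4,\qquad a_i\ge\frac{w_0}{16d}\quad(i\in I).
\]
For $y\in B(x,r)$,
\begin{multline*}
g(y,\theta)\le\sum_{i\in I}\sum_{\vartheta\in\Theta}|F_ig-g|(y,\vartheta)\\
+\int_0^{s_0}q(y+s\theta',\theta')\,ds+g(y+s_0\theta',\theta').
\end{multline*}
We multiply by $m(y)$ and use, for the three terms respectively,
\begin{align*}
m(y)&\le32d\,a_i(y)e^{-U(y)},\\
m(y)&\le2w_0e^{-w_0s/4}e^{-U(y+s\theta')},\\
m(y)&\le4e^{-w_0s_0/4}m(y+s_0\theta')\le\tfrac12m(y+s_0\theta').
\end{align*}
Since $\int_0^\infty2w_0e^{-w_0s/4}ds=8$, integration over $B(x,r)$ gives \eqref{Eq:OneStep}.
\end{enumerate}

The function $\hat g$ is bounded, so iterating \eqref{Eq:OneStep} yields
\[
\hat g(x,\theta)\le C\sum_{k\ge0}2^{-k}\int_{B(x,(k+1)\ell)\times\Theta}q\,d\pi.
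\]
We integrate over $(x,\theta)\in E$. By Fubini's theorem,
\[
(2r)^d\int_Ewg\,d\pi\le C\sum_{k\ge0}2^{-k}\big(2(k+1)\ell\big)^d\int_Eq\,d\pi,
\]
and the series converges.
\end{proof}

\subsection{On the spectral bound}

In this subsection $(G)$ is assumed and $\chi$ is the function of Theorem \ref{Thm:Hardy}. For $f\in C_c^1(E)$ we set
\[
\Nn f:=\theta\cdot\nabla f-\sum_i\lambda_i^*(F_if-f)+\chi f.
\]
This is the operator $-\B$ written for densities relative to $\pi$. Indeed, if $u=fe^{-U}$, then \eqref{Eq:Rates} gives
\begin{equation}\label{Eq:Conjugate}
e^{-U}\Nn f=\theta\cdot\nabla u+\sum_i\big[\lambda_iu-F_i(\lambda_iu)\big]+\chi u.
\end{equation}

\begin{lemma}\label{Lemma:Lp}
Let $1<p<\infty$. There is $C_*>0$ such that, for every nonnegative $f\in C_c^1(E)$,
\[
\int_Ewf^p\,d\pi\le C_*\int_Ef^{p-1}(\Nn f)^+\,d\pi.
\]
\end{lemma}

\begin{proof}
Let $g:=f^p$ and $\Phi(t,s):=t^p-s^p-ps^{p-1}(t-s)\ge0$ for $s,t\ge0$. Then
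\begin{equation}\label{Eq:Chain}
pf^{p-1}\Nn f=\Big[\theta\cdot\nabla g-\sum_i\lambda_i^*(F_ig-g)\Big]+\Big[\sum_i\lambda_i^*\Phi(F_if,f)+p\chi g\Big].
\end{equation}
By \eqref{Eq:Rates} and an integration by parts, the first bracket has zero integral against $\pi$. Let $\mathcal D$ be the integral of the second one, and let $\mathcal D_+:=p\int f^{p-1}(\Nn f)^+d\pi$. Then
\[
0\le\mathcal D\le\mathcal D_+,\qquad p\int_Ef^{p-1}|\Nn f|\,d\pi=2\mathcal D_+-\mathcal D.
\]
Put $S:=\sum_i\int\lambda_i^*|F_ig-g|\,d\pi$. From \eqref{Eq:Chain} we get $\int|\theta\cdot\nabla g|\,d\pi\le2\mathcal D_++S$. Also $\sum_i\int a_i|F_ig-g|\,d\pi=2S$ and $\int\chi g\,d\pi\le\mathcal D_+$. Theorem \ref{Thm:Hardy} therefore gives
\[
\int_Ewg\,d\pi\le C(\mathcal D_++S).
\]
The function $\Phi$ is continuous, is homogeneous of degree $p$, and vanishes only for $s=t$. So for every $\varepsilon>0$ there is $C_\varepsilon$ such that
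\[
|t^p-s^p|\le\varepsilon(t^p+s^p)+C_\varepsilon\Phi(t,s).
\]
Since $\sum_i\int\lambda_i^*(F_ig+g)\,d\pi=\sum_i\int a_ig\,d\pi\le L\int wg\,d\pi$, we obtain
\[
S\le\varepsilon L\int_Ewg\,d\pi+C_\varepsilon\mathcal D_+.
\]
It remains to take $\varepsilon$ small.
\end{proof}

A bound in $\X_\alpha$ must be uniform over point masses, and the law of the process issued from a point has a singular part. We therefore mollify before applying Lemma \ref{Lemma:Lp}. The error is small compared with $w$, so the mollification can be done at a fixed scale.

\begin{theorem}\label{Thm:SpectBound}
Suppose that $(G)$ holds. Then $s(\B)<0$ in $\X_\alpha$, for every $\alpha\in(0,1)$.
\end{theorem}

\begin{proof}
Step 1: choice of the constants. Let $p:=1/(1-\alpha)$, let $C_*$ be given by Lemma \ref{Lemma:Lp}, and put $\kappa:=1/(4(d+1)C_*)$. By \eqref{Eq:Taylor} and uniform continuity, we can fix $0<h\le1/(4L)$ such that
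\begin{equation}\label{Eq:h1}
|\lambda_i(y',\vartheta)-\lambda_i(y,\vartheta)|\le\frac{\kappa w(y)}{d+1},\qquad|\chi(y')-\chi(y)|\le\frac\kappa{d+1}
\end{equation}
for all $i$, all $\vartheta\in\Theta$ and $|y'-y|\le h$. With the constants of Lemma \ref{Lemma:Lyap}, we also require that
\begin{equation}\label{Eq:h2}
2h(C_1+\kappa)/c_2\le\kappa/2.
\end{equation}
Let $\rho$ be a smooth even probability density, supported in $B(0,h)$ and positive on $B(0,3h/4)$. Lemma \ref{Lemma:Cubes} gives $\rho*V\ge cV$.

Step 2: the mollified occupation measure. Fix $z=(x,\theta)$ and $\tau\ge1$. The constants below depend on neither. Set
\[
\nu:=\int_0^\tau e^{\kappa t}P_t^\chi(z,\cdot)\,dt,\qquad u:=\rho*\nu,\qquad f:=ue^U,
\]
where convolutions act on the position only. The function $f$ is nonnegative, of class $C^1$, and supported in $B(x,\tau+1)\times\Theta$. By \eqref{Eq:Dynkin}, for $0\le\varphi\in C^1(E)$,
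\[
\int_E(\Lg-\chi+\kappa)\varphi\,d\nu=e^{\kappa\tau}P_\tau^\chi\varphi(z)-\varphi(z)\ge-\varphi(z).
\]
Taking $\varphi(y',\vartheta')=\rho(y-y')\one_{\{\vartheta'=\vartheta\}}$, we get at every point $(y,\vartheta)$
\[
\vartheta\cdot\nabla u+\sum_i\big[\rho*(\lambda_i\nu)-F_i\big(\rho*(\lambda_i\nu)\big)\big]+\rho*(\chi\nu)\le\kappa u+\rho(y-x).
\]
Since $\nu\ge0$, \eqref{Eq:h1} shows that $|\rho*(\lambda_i\nu)-\lambda_iu|$ and $|\rho*(\chi\nu)-\chi u|$ are at most $\kappa wu/(d+1)$. By \eqref{Eq:Conjugate},
\[
\Nn f\le f_0+2\kappa w\Big(f+\sum_iF_if\Big),\qquad f_0:=\rho(\cdot-x)e^U.
\]
H\"older's inequality gives $\int wf^{p-1}F_if\,d\pi\le\int wf^p\,d\pi$. So, by Lemma \ref{Lemma:Lp} and the choice of $\kappa$,
\[
\int_Ewf^p\,d\pi\le C_*\int_Ef^{p-1}f_0\,d\pi+\frac12\int_Ewf^p\,d\pi.
\]
As $w\ge1$, this implies $\|f\|_{L^p(\pi)}\le2C_*\|f_0\|_{L^p(\pi)}$. We have $(p-1)/p=\alpha$, and $U\le U(x)+2hw(x)$ on $B(x,h)$ by \eqref{Eq:Taylor}. Hence
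\[
\|uV\|_{L^p(dz)}=\|f\|_{L^p(\pi)}\le Ce^{2hw(x)}V(x).
\]

Step 3: return to $\X_\alpha$. Using $\rho*V\ge cV$ and H\"older's inequality on the support of $u$, we find
\[
\int_0^\tau e^{\kappa t}P_t^\chi V(z)\,dt=\int_EV\,d\nu\le C\int_EuV\,dz'\le C\tau^de^{2hw(x)}V(x).
\]
For $t\in[\tau-1,\tau]$, Lemma \ref{Lemma:Lyap} gives $P_\tau^\chi V=P_t^\chi P_{\tau-t}^\chi V\le CP_t^\chi V$. Therefore
\[
P_\tau^\chi V(z)\le C\tau^de^{-\kappa\tau+2hw(x)}V(x).
\]
If $w(x)\le(C_1+\kappa)\tau/c_2$, then by \eqref{Eq:h2} the right-hand side is at most $C\tau^de^{-\kappa\tau/2}V(x)$. Otherwise, the second bound of Lemma \ref{Lemma:Lyap} gives directly $P_\tau^\chi V(z)\le Ce^{-\kappa\tau}V(x)$. Thus $\|T_\B(\tau)\|\le C\tau^de^{-\kappa\tau/2}$ and $s(\B)\le-\kappa/2$.
\end{proof}

\subsection{On the necessity of the geometric condition}

When $(G_J)$ fails, functions concentrated near a sheet are almost stationary.

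\begin{lemma}\label{Lemma:Necessary}
Suppose that there is $C>0$ such that
\begin{equation}\label{Eq:Coercive}
\|f-\pi(f)\|_{L^2(\pi)}\le C\|\Lg f\|_{L^2(\pi)}
\end{equation}
for all $f\in C_c^1(E)$. Then $(G)$ holds. If \eqref{Eq:Coercive} is assumed only for functions independent of the velocity, then $(G_\emptyset)$ holds.
\end{lemma}

\begin{proof}
Suppose that $(G_J)$ fails. Then there is $\theta\in\Theta$ and, for arbitrarily large $n$, a point $|x_n|\ge n$ such that
\begin{equation}\label{Eq:Flat}
U>U(x_n)-1,\qquad a_j<1/n\quad(j\in J)\qquad\text{on }\Sigma(x_n,\theta,J)\cap B(x_n,n).
\end{equation}

Step 1: $w(x_n)$ is bounded. Let $v:=-\sum_{i\notin J}\sign(\partial_iU(x_n))e_i$ and $s:=1/(4L)$. By \eqref{Eq:Flat} and \eqref{Eq:Taylor},
\[
-1<U(x_n+sv)-U(x_n)\le-s\big(w(x_n)-1-d\big)+\frac s4w(x_n),
\]
which gives the bound.

Step 2: test functions. Let $Y$ be the linear space $\Sigma(0,\theta,J)$, let $k:=d+1$, and define on $Y$
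\[
\eta(y'):=\big((1-4\|y'\|^2/n^2)^+\big)^k.
\]
Then $\|\nabla\eta\|\le(4k/n)\eta^{1-1/k}$. Let $0\le\zeta_\varepsilon\in C_c^1(Y^\perp)$ have $L^2$ norm one and be supported within distance $\varepsilon\le1$ of the origin, with $\zeta_\varepsilon=1$ if $Y^\perp=\{0\}$. For $y'\in Y$ and $y''\in Y^\perp$, set
\[
f(x_n+y'+y'',\vartheta):=\eta(y')\zeta_\varepsilon(y'')\prod_{j\in J}\one_{\{\vartheta_j=\theta_j\}}.
\]
If $J=\emptyset$, this function does not depend on the velocity. In all cases $F_if=f$ for $i\notin J$, and every velocity which agrees with $\theta$ on $J$ belongs to $Y$. So $\Lg f$ contains no derivative of $\zeta_\varepsilon$, and
\[
|\Lg f|\le\Big(\sqrt d\,\|\nabla\eta\|+\eta\sum_{j\in J}a_j\Big)\zeta_\varepsilon.
\]

Step 3: conclusion. For large $n$, the support of $f$ has $\pi$-measure at most $1/2$. Then $\pi(f)^2\le\frac12\|f\|^2_{L^2(\pi)}$, and \eqref{Eq:Coercive} gives $\|f\|_{L^2(\pi)}\le C\|\Lg f\|_{L^2(\pi)}$. Let
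\[
\mu(dy'):=e^{U(x_n)-U(x_n+y')}dy'\qquad\text{on }\{y'\in Y:\|y'\|\le n/2\}.
\]
Letting $\varepsilon\to0$ and using \eqref{Eq:Flat}, we obtain
\[
\int\eta^2\,d\mu\le C\int\big(\|\nabla\eta\|^2+n^{-2}\eta^2\big)\,d\mu\le Cn^{-2}\int\eta^{2-2/k}\,d\mu.
\]
By \eqref{Eq:Flat}, the total mass of $\mu$ is at most $Cn^d$. H\"older's inequality then gives
\[
\int\eta^2\,d\mu\le Cn^{d-2k}\longrightarrow0.
\]
On the other hand, Step 1 and \eqref{Eq:Taylor} show that the unit ball of $Y$ contributes at least a fixed positive amount to this integral. This is a contradiction.
\end{proof}

\subsection{On exponential convergence}

We use the following classical theorem (see \cite[Theorem 9.11]{Clement} or \cite[Theorem VI.3.5]{ENshort}).

\begin{theorem}\label{Thm:Standard}
Let $\{T(t)\}_{t\ge0}$ be an irreducible positive $C_0$-semigroup on a Banach lattice, with $\omega_\ess<\omega_0$. Then $e^{-\omega_0t}T(t)$ converges in operator norm, exponentially fast, to a positive projection of rank one.
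\end{theorem}

We can now prove the main result.

\begin{theorem}\label{Thm:Main}
Let $\alpha\in(0,1)$ and $V=e^{\alpha U}$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] Condition $(G)$ holds.
\item[(b)] $s(\A-\chi)<0$ in $\X_\alpha$ for some $0\le\chi\in C_c(\R^d)$.
\item[(c)] $\{T_\A(t)\}_{t\ge0}$ has a spectral gap in $\X_\alpha$.
\item[(d)] There are $C,\kappa>0$ such that, for every $z\in E$ and $t\ge0$,
\[
\int_EV\,d|P_t(z,\cdot)-\pi|\le Ce^{-\kappa t}V(z).
\]
\item[(e)] There are $C,\kappa>0$ such that, for every $f\in L^2(\pi)$ and $t\ge0$,
\[
\|P_tf-\pi(f)\|_{L^2(\pi)}\le Ce^{-\kappa t}\|f\|_{L^2(\pi)}.
\]
\end{enumerate}
In particular, {\rm(b)}, {\rm(c)} and {\rm(d)} hold for every $\alpha\in(0,1)$ or for none.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is Theorem \ref{Thm:SpectBound}.

(b)$\Rightarrow$(c). By Theorem \ref{Thm:Ess}, $\omega_\ess(\A)\le s(\B)<0\le\omega_0(\A)$.

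(c)$\Rightarrow$(d). Theorems \ref{Thm:Irr} and \ref{Thm:Standard} provide a limit projection, whose range is spanned by some $u_*\ge0$ with $\int u_*dz=1$. We have $T_\A(t)u_*=e^{\omega_0(\A)t}u_*$. Since the integral is preserved, $\omega_0(\A)=0$ and the projection is $u\mapsto(\int u\,dz)u_*$. By density and contractivity, $T_\A(t)u\to(\int u\,dz)u_*$ in $L^1(E)$ for every $u\in L^1(E)$. The choice $u=e^{-U}$ gives $u_*=e^{-U}$. By duality, if $\varphi\in C_c(E)$ and $|\varphi|\le V$, then
\[
|P_t\varphi-\pi(\varphi)|\le Ce^{-\kappa t}V\quad\text{a.e.}
\]
Both sides are continuous, so the inequality holds everywhere. Taking the supremum over $\varphi$ gives (d).

(d)$\Rightarrow$(e). This is an instance of Schur's test. Let
\[
\mu_t(dz,dz'):=\pi(dz)\big(P_t(z,dz')-\pi(dz')\big).
\]
By \eqref{Eq:Reversal}, $\mu_t$ and $|\mu_t|$ are invariant under $(z,z')\mapsto(\bar z',\bar z)$. For bounded $f$ and $g$,
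\[
\Big|\int g(z)f(z')\,d\mu_t\Big|^2\le\int|g(z)|^2\frac{V(z')}{V(z)}\,d|\mu_t|\ \int|f(z')|^2\frac{V(z)}{V(z')}\,d|\mu_t|.
\]
By (d), the first factor is at most $Ce^{-\kappa t}\|g\|^2_{L^2(\pi)}$. Since $V(\bar z)=V(z)$, the invariance of $|\mu_t|$ shows that the second one is at most $Ce^{-\kappa t}\|f\|^2_{L^2(\pi)}$. This proves (e).

(e)$\Rightarrow$(a). If $f\in C_c^1(E)$, then $\pi(\Lg f)=0$. By \eqref{Eq:Dynkin} and (e),
\[
\|f-\pi(f)\|_{L^2(\pi)}\le\int_0^\infty\|P_t\Lg f\|_{L^2(\pi)}\,dt\le\frac C\kappa\|\Lg f\|_{L^2(\pi)},
\]
and Lemma \ref{Lemma:Necessary} applies.
\end{proof}

From now on, we say that the process \emph{has a spectral gap} when these properties hold.

\begin{remark}\label{Rem:Scope}
The rate $\kappa$ is not explicit, because Lemma \ref{Lemma:Descent} is proved by compactness. Also, the necessity of $(G)$ concerns $L^2(\pi)$ and the weights $e^{\alpha U}$. For a total variation bound $M(z)e^{-\kappa t}$ with an arbitrary function $M$, we only claim that $(G)$ is sufficient.
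\end{remark}

\subsection{On the existence of the spectral gap}

We end with situations in which $(G)$ can be checked or disproved directly.

\subsubsection{The role of the Poincar\'e inequality}

The target is said to satisfy a Poincar\'e inequality if
\begin{equation}\label{Eq:Poincare}
\|f-\pi(f)\|^2_{L^2(\pi)}\le C\int_E\|\nabla f\|^2\,d\pi,\qquad\forall f\in C_c^1(\R^d).
\end{equation}

\begin{theorem}\label{Thm:Poincare}
Condition $(G_\emptyset)$ is equivalent to \eqref{Eq:Poincare}. The process has a spectral gap if and only if \eqref{Eq:Poincare} holds and $(G_J)$ holds for every $J$ with at least two elements. In particular, if $d=1$, or if $\inf\gamma_i>0$ for at least $d-1$ indices $i$, the spectral gap is equivalent to \eqref{Eq:Poincare}.
\end{theorem}

\begin{proof}
If $f$ does not depend on the velocity, then $\|\Lg f\|^2_{L^2(\pi)}=\int\|\nabla f\|^2d\pi$, whatever the $\gamma_i$. So \eqref{Eq:Poincare} implies $(G_\emptyset)$ by Lemma \ref{Lemma:Necessary}.

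Conversely, suppose that $(G_\emptyset)$ holds. This condition does not involve the $\gamma_i$. If we replace all of them by $1$, then $(G_J)$ holds for every $J\ne\emptyset$, with $y=x$. The proof of Theorem \ref{Thm:Main} gives \eqref{Eq:Coercive} for this auxiliary process, hence \eqref{Eq:Poincare}.

If $J$ has one element, then $\Sigma(x,\theta,J)=\R^d$, so $(G_J)$ follows from $(G_\emptyset)$. Finally, under the last assumption, every $J$ with at least two elements contains an index $j$ such that $\inf a_j>0$.
\end{proof}

With refreshment, convergence in $L^2(\pi)$ under a Poincar\'e inequality and regularity assumptions is known, with explicit rates \cite{ADNR,LW,EGHLM}. In that case, what we add is the estimate (d) from every initial state.

\subsubsection{Convex potentials}

\begin{theorem}\label{Thm:Convex}
If $\liminf_{|x|\to\infty}|\nabla U(x)|>0$, then the process has a spectral gap. This is the case whenever $U$ is convex.
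\end{theorem}

\begin{proof}
Suppose that $\|\nabla U\|\ge2\delta>0$ on $\{|x|\ge R_0\}$, and let
\[
R:=\max\big(1,\ R_0+1/\delta,\ \sqrt d/\delta\big).
\]
Fix $|x|\ge R$ and a sheet $\Sigma=\Sigma(x,\theta,J)$. We may assume that $a_j<1/R$ on $\Sigma\cap B(x,R)$ for all $j\in J$, since otherwise there is nothing to prove. Then the vector field $v:=\sum_{i\notin J}(\partial_iU)e_i$ satisfies $\|v\|\ge\delta$ on $\Sigma\cap B(x,1/\delta)$. The solution of $y'=-v(y)/\|v(y)\|$ issued from $x$ stays in this set up to time $1/\delta$, and $U$ decreases along it at rate at least $\delta$. Its endpoint satisfies $U(y)\le U(x)-1$, so $(G)$ holds.

If $U$ is convex, then by Lemma \ref{Lemma:Cubes} it grows at least linearly. The inequality $\nabla U(x)\cdot x\ge U(x)-U(0)$ gives the required lower bound on the gradient.
\end{proof}

Since \eqref{Eq:BRZ} implies our hypothesis on the Hessian and $|\nabla U|\to\infty$, this contains the canonical case of \cite[Theorem 2]{BRZ}. It also applies to every proper posterior of a logistic regression with a flat prior,
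\[
U(x)=\sum_{k=1}^n\log\big(1+e^{r_k\cdot x}\big)+\text{constant},\qquad r_k\in\R^d.
\]
For $d\ge2$, this potential has a bounded gradient and its Hessian does not decay along the hyperplanes $r_k\cdot x=0$, so it is covered neither by \cite{BRZ} nor by \cite{VR}. For unbounded gradients, the second order condition of \cite{VR} and ours are not comparable.

\subsubsection{Radial potentials}

For these potentials the previous sufficient condition is also necessary.

\begin{theorem}\label{Thm:Radial}
Let $d\ge2$ and let $U$ be invariant under rotations. The canonical process has a spectral gap if and only if $\liminf_{|x|\to\infty}|\nabla U(x)|>0$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{Thm:Convex}. Suppose that $\|x_n\|\to\infty$ and $\nabla U(x_n)\to0$. After a rotation, we may assume that $x_n$ is orthogonal to $\theta=(1,\dots,1)$. Fix $R\geq 1$. For $|s|\le R$ we have $\|x_n+s\theta\|-\|x_n\|\to0$ uniformly, so $x_n+s\theta$ is the image under a rotation of a point at distance $o(1)$ from $x_n$. By \eqref{Eq:Taylor},
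\[
U(x_n+s\theta)-U(x_n)\to0,\qquad\nabla U(x_n+s\theta)\to0,
\]
uniformly for $|s|\le R$. Hence $(G_J)$ fails for $J=\{1,\dots,d\}$.
\end{proof}

\begin{remark}\label{Rem:Example}
Let $U_b(x)=\langle x\rangle+b\sin\langle x\rangle$, up to normalization. Its Hessian is bounded. A radial displacement of length $2|b|+2$ towards the origin shows that $(G_\emptyset)$ holds, so \eqref{Eq:Poincare} holds for every $b$. Since
\[
\nabla U_b(x)=\big(1+b\cos\langle x\rangle\big)\frac x{\langle x\rangle},
\]
the canonical process in dimension $d\ge2$ has a spectral gap exactly when $|b|<1$. Thus a bounded smooth perturbation of a convex potential can destroy the gap, and by Theorem \ref{Thm:Poincare} any positive constant refreshment rate restores it.
\end{remark}

\begin{remark}
Without rotation invariance, $(G)$ is strictly weaker than the assumption of Theorem \ref{Thm:Convex}. In dimension one, $U_b$ gives a spectral gap for every $b$, by Theorem \ref{Thm:Poincare}. The canonical process for $\sum_iU_b(x_i)$ consists of $d$ independent copies of this process, so it satisfies (e). Yet for $|b|\ge1$ this potential has an unbounded set of critical points.
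\end{remark}

\begin{thebibliography}{99}

\bibitem{ADNR} C. Andrieu, A. Durmus, N. N\"usken and J. Roussel, Hypocoercivity of piecewise deterministic Markov process-Monte Carlo, \emph{Ann. Appl. Probab.}, \textbf{31} (2021), 2478--2517.

\bibitem{BS} \'E. Bernard and F. Salvarani, On the exponential decay to equilibrium of the degenerate linear Boltzmann equation, \emph{J. Funct. Anal.}, \textbf{265} (2013), 1934--1954.

\bibitem{Bierkens26} J. Bierkens, Scaling results for piecewise deterministic Monte Carlo: a survey, preprint, 2026, arXiv:2607.22449.

\bibitem{BFR} J. Bierkens, P. Fearnhead and G. Roberts, The Zig-Zag process and super-efficient sampling for Bayesian analysis of big data, \emph{Ann. Statist.}, \textbf{47} (2019), 1288--1320.

\bibitem{BR} J. Bierkens and G. Roberts, A piecewise deterministic scaling limit of lifted Metropolis--Hastings in the Curie--Weiss model, \emph{Ann. Appl. Probab.}, \textbf{27} (2017), 846--882.

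\bibitem{BRZ} J. Bierkens, G. O. Roberts and P.-A. Zitt, Ergodicity of the zigzag process, \emph{Ann. Appl. Probab.}, \textbf{29} (2019), 2266--2301.

\bibitem{BVL} J. Bierkens and S. M. Verduyn Lunel, Spectral analysis of the zigzag process, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, \textbf{58} (2022), 827--860.

\bibitem{Clement} Ph. Cl\'ement, H. J. A. M. Heijmans, S. Angenent, C. J. van Duijn and B. de Pagter, \emph{One-Parameter Semigroups}, North-Holland, Amsterdam, 1987.

\bibitem{Davis} M. H. A. Davis, \emph{Markov Models and Optimization}, Chapman \& Hall, London, 1993.

\bibitem{DHHM} H. Dietert, F. H\'erau, H. Hutridurga and C. Mouhot, Quantitative geometric control in linear kinetic theory, preprint, 2022, arXiv:2209.09340.

\bibitem{EGHLM} A. Eberle, A. Guillin, L. Hahn, F. L\"orler and M. Michel, Convergence of non-reversible Markov processes via lifting and flow Poincar\'e inequality, preprint, 2025, arXiv:2503.04238.

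\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{ENshort} K.-J. Engel and R. Nagel, \emph{A Short Course on Operator Semigroups}, Springer, New York, 2006.

\bibitem{FGM} J. Fontbona, H. Gu\'erin and F. Malrieu, Long time behavior of telegraph processes under convex potentials, \emph{Stochastic Process. Appl.}, \textbf{126} (2016), 3077--3101.

\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.}, \textbf{153} (2017).

\bibitem{HKL} D. Han-Kwan and M. L\'eautaud, Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium, \emph{Ann. PDE}, \textbf{1} (2015), Art. 3.

\bibitem{LW} J. Lu and L. Wang, On explicit $L^2$-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms, \emph{Ann. Appl. Probab.}, \textbf{32} (2022), 1333--1361.

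\bibitem{MKR} M. Mokhtar-Kharroubi and Q. Richard, Spectral theory and time asymptotics of size-structured two-phase population models, \emph{Discrete Contin. Dyn. Syst. Ser. B}, \textbf{25} (2020), 2969--3004.

\bibitem{VR} G. Vasdekis and G. O. Roberts, Speed up Zig-Zag, \emph{Ann. Appl. Probab.}, \textbf{33} (2023), 4693--4746.

\bibitem{Villani} C. Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.}, \textbf{202} (2009), no. 950.

\end{thebibliography}

\end{document}
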